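\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Hay's theorem by an infinite product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hay's theorem identifies the closed right ideals with left contractive approximate identity in a unital operator algebra $A$ with the closed projections that lie in $A^{\perp\perp}$. The known proofs go through noncommutative peak interpolation. We construct the approximate identity directly, each term being a norm convergent infinite product of contractions in $A$. The construction uses only the theorems of Goldstine and Mazur and the triangle inequality, and it works in any Banach algebra.
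\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a unital $C^*$-algebra. A projection $p\in B^{**}$ is \emph{open} if it is the weak* limit of an increasing net of positive contractions in $B$, and then $1-p$ is called \emph{closed}. A \emph{left cai} for a subspace $E\subset B$ is a net $(e_t)$ of contractions in $E$ with $\|e_tx-x\|\to0$ for all $x\in E$. As usual, subalgebras and ideals are understood to be norm closed, and the bidual of a subalgebra $A$ is identified with $A^{\perp\perp}\subset B^{**}$.

\begin{theorem}[{Hay \cite[Theorems 4.1 and 4.2]{Hay}}]\label{main}
Let $A$ be a subalgebra of $B$ containing $1_B$. A subspace $J$ of $A$ is a right ideal with a left cai if and only if
\[
J=(1-q)A^{**}\cap A
\]
for a closed projection $q\in A^{\perp\perp}$. For such $J$ and $q$ we have $1-q\in J^{\perp\perp}$, and indeed $J^{\perp\perp}=(1-q)A^{**}$.
\end{theorem}

The difficulty lies in the ``if'' direction. The projection $1-q$ is a weak* limit of elements of $A$, and also of elements $r\in B$ with $qr=0$. One has to find approximants with both properties at once.

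\subsection*{Previous proofs}
Hay's proof uses peak interpolation, Akemann's noncommutative Urysohn lemma, the regularity of closed projections, and powers of completely non-unitary contractions. The simplest proof we know of in the literature is Blecher's \cite[Theorem 3.3]{Ble}. It has four stages, the first two of which are quoted from \cite{Hay}.
\begin{enumerate}
\item The distance formula $\dist(x,\{y\in X:qy=0\})=\|qx\|$ for $x$ in a closed subspace $X$ with $qX\subset X^{\perp\perp}$ \cite[Proposition 3.1]{Hay}. Its proof uses the closed range theorem and the proximinality of right ideals in $C^*$-algebras.
\item An interpolation theorem with a positive invertible control element $d$, obtained by applying (1) to the space $Ad^{-1/2}$ \cite[Proposition 3.2]{Hay}.
\item A Hilbert space estimate, showing that the interpolants for a suitable net of control elements converge weak* to $q$.
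\item The standard convexity argument that turns a left identity of $J^{\perp\perp}$ into a left cai for $J$ \cite[Proposition 2.5.8]{BLM}.
\end{enumerate}

\subsection*{What is new}
We dispense with stages (1)--(3). We run the convexity argument of (4) at the start instead of at the end, with one extra coordinate. This gives contractions in $A$ that act almost as left units and are \emph{almost} annihilated by $q$. A suitable infinite product $\cdots a_3a_2a_1$ of such elements converges in norm and is \emph{exactly} annihilated by $q$.

That construction is Section 2. Section 3 contains the routine remainder of Theorem \ref{main}, including the easy direction. No result from \cite{Hay}, or from the theory of nonselfadjoint operator algebras, is used. Section 4 is not needed for Theorem \ref{main}. It records the Banach algebra version, and a variant of the argument that also yields Read's theorem and the two-sided and Jordan forms of Hay's theorem.

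The general techniques are classical. Approximate units are chosen recursively in Cohen's factorization theorem \cite{Coh}, and they are used to show that sums of subspaces are closed by Rudin \cite{Rud}. To our knowledge, the product construction below has not been applied to Hay's theorem before.

\subsection*{Background}
For $E\subset B$, we write $\ov E$ for the \emph{weak* closure of $E$ in $B^{**}$}. For a subspace this is $E^{\perp\perp}$. We use the following textbook facts.
\begin{itemize}
\item $B^{**}$ is a von Neumann algebra. Its product is separately weak* continuous, its unit ball is weak* compact, and its weak* topology restricts to the weak topology of $B$.
\item (Goldstine) For a subspace $E$, the closed unit ball $\Ball(E)$ is weak* dense in $\Ball(\ov E)$.
\item (Mazur) A convex subset of a Banach space has the same weak and norm closures. In particular, $\ov E\cap B=E$ for a closed subspace $E$.
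\item Every right ideal of $B$ has an increasing left cai of positive elements \cite[Theorem 3.1.2]{Mur}. This is needed only for the easy direction.
\end{itemize}
For a projection $p\in B^{**}$ put
\[
R_p=\{b\in B:pb=b\}.
\]
This is a closed right ideal of $B$. If $p$ is open, with $0\le b_t\nearrow p$, then $0\le b_t\le p$ forces $b_t=pb_tp\in R_p$. Hence $p\in\ov{R_p}$.

\section{The construction}

\begin{proposition}\label{key}
Let $A$ be a subalgebra of $B$, let $p\in\ov A$ be an open projection, and put $R=R_p$. Then $A\cap R$ contains a left cai for $R$.
\end{proposition}

\begin{proof}
\emph{Step 1. For each finite set $F\subset R$ and each $\delta>0$ there are $a\in\Ball(A)$ and $r\in R$ with}
\[
\|a-r\|<\delta,\qquad \|ax-x\|<\delta\quad(x\in F).
\]
Write $F=\{x_1,\dots,x_m\}$ and consider the convex set
\[
\{(a-r,\ ax_1-x_1,\ \dots,\ ax_m-x_m):a\in\Ball(A),\ r\in R\}\subset B^{m+1}.
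\]
We can let $a\to p$ weak* by Goldstine's theorem, and $r\to p$ weak* because $p\in\ov R$. Since $px_i=x_i$, every coordinate then tends weakly to $0$. By Mazur's theorem, $0$ is in the norm closure of the set. This proves Step 1.

\medskip
\emph{Step 2. For each finite set $F\subset R$ and each $\eps>0$ there is a contraction $e\in A\cap R$ with $\|ex-x\|\le\eps$ for $x\in F$.}

Put $\delta_n=2^{-n}\eps$ and $r_0=0$. For $n=1,2,\dots$ in turn, use Step 1 to choose $a_n\in\Ball(A)$ and $r_n\in R$ with
\[
\|a_n-r_n\|<\delta_n,\qquad \|a_nx-x\|<\delta_n\quad(x\in F\cup\{r_{n-1}\}).
\]
Let $e_0=1$, and let $e_n=a_n\cdots a_2a_1\in\Ball(A)$ for $n\ge1$. Then, for $n\ge1$,
\[
\|e_{n+1}-e_n\|\le\|(a_{n+1}-1)a_n\|\le\|(a_{n+1}-1)r_n\|+2\|a_n-r_n\|<3\delta_n .
\]
So $(e_n)$ converges in norm to some $e\in\Ball(A)$. Since $r_ne_{n-1}\in R$ and
\[
\|e_n-r_ne_{n-1}\|\le\|a_n-r_n\|\to0,
\]
we have $e\in R$. Finally, for $x\in F$,
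\[
\|e_nx-x\|=\|a_n(e_{n-1}x-x)+(a_nx-x)\|\le\|e_{n-1}x-x\|+\delta_n ,
\]
so $\|ex-x\|\le\sum_{n\ge1}\delta_n=\eps$. This proves Step 2.

\medskip
The elements $e$, indexed by the pairs $(F,\eps)$, form the required net.
\end{proof}

\section{Proof of Theorem \ref{main}}

What remains is standard, and we include it for completeness.

\begin{lemma}\label{support}
Let $(e_t)$ be a left cai for a subspace $E\subset B$. There is exactly one contraction $p\in\ov E$ with $px=x$ for all $x\in E$. It is a projection, and $e_t\to p$ weak*.
\end{lemma}

\begin{proof}
Every weak* cluster point of $(e_t)$ is such a contraction. Any such $p$ satisfies $pz=z$ for all $z\in\ov E$, by continuity. So it is a contractive idempotent, that is, a projection. If $p'$ is another one, then $p'=(pp')^*=p'p=p$. Thus the bounded net $(e_t)$ has only one cluster point, and converges to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
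Write $p=1-q$. Since $1\in A$, the element $q$ is a closed projection in $\ov A$ exactly when $p$ is an open projection in $\ov A$. In that case $(1-q)A^{**}\cap A=A\cap R_p$.

Suppose that $J=A\cap R_p$ with $p\in\ov A$ open. Then $J$ is a right ideal of $A$. By Proposition \ref{key}, it contains a left cai $(e_t)$ for $R_p$, and this is in particular a left cai for $J$. Lemma \ref{support} with $E=R_p$ gives $e_t\to p$ weak*, so $p\in\ov J$. By separate continuity, $\ov J$ is a right ideal of $\ov A$ on which $p$ acts as a left identity. Hence $\ov J=p\ov A$.

Conversely, let $J$ be a right ideal of $A$ with a left cai $(e_t)$. By Lemma \ref{support}, this net converges weak* to a projection $p\in\ov J\subset\ov A$, and $J\subset A\cap R_p$. If $a\in A\cap R_p$, then $e_ta\in J$ and $e_ta\to pa=a$ weakly, so $a\in J$. Thus $J=A\cap R_p$. Now take an increasing left cai of positive elements for the right ideal $R_p$ of $B$. Since $p\in\ov J\subset\ov{R_p}$, Lemma \ref{support} with $E=R_p$ shows that it converges weak* to $p$. So $p$ is open.
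\end{proof}

\section{Complements}

\subsection*{Banach algebras}
The two steps in Section 2 use no involution, no order, and no product of two elements of the bidual. They therefore prove the following. Here $z\mapsto zx$ denotes the second adjoint of right multiplication by $x$.

\begin{corollary}
Let $A$ be a closed subalgebra, and $R$ a closed right ideal, of a real or complex Banach algebra. Then $A\cap R$ contains a left cai for $R$ if and only if there is $p\in A^{\perp\perp}\cap R^{\perp\perp}$ with $\|p\|\le1$ and $px=x$ for all $x\in R$.
\end{corollary}

\begin{proof}
Given the left cai, let $p$ be a weak* cluster point of it. Given $p$, Steps 1 and 2 apply word for word, with $1$ an adjoined unit of norm one.
\end{proof}

\subsection*{The two-sided, Read and Jordan refinements}
One can replace multiplication by $a_n$ with a correction that stays inside a given convex set. This is in the spirit of And\^o's closed range theorems for convex sets \cite{And}. We return to a unital $C^*$-algebra $B$.

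\begin{theorem}\label{strong}
Let $A$ be a closed subspace of $B$, and let $p\in\ov A$ be an open projection with $pAp\subset\ov A$. Then there is a net $(e_t)$ in $A$ with
\[
e_t=pe_tp,\qquad \|1-2e_t\|\le1,\qquad e_t\to p\ \text{weak*},
\]
such that $e_tx\to x$ and $x^*e_t\to x^*$ in norm for all $x\in R_p$.
\end{theorem}

\begin{proof}
Put $X=A+\mathbb C1$, so that $pXp\subset\ov A$. Consider the closed convex sets
\[
C=\{c\in X:\|1-2c\|\le1\}\subset\Ball(B),\qquad D=\{d\in B:pdp=d\}.
\]
By Goldstine's theorem, $\ov C=\{z\in\ov X:\|1-2z\|\le1\}$, which contains $p$. Since $p$ is open, it is the weak* limit of a net $(b_t)$ in $D$.

Suppose that $c\in C$ and $\|c-d\|<\delta$ for some $d\in D$. Let $K$ be the closed ball in $B$ with centre $c$ and radius $2\delta$. The element $z=pcp$ lies in each of the following sets:
\begin{itemize}
\item in $\ov C$, because $z\in\ov X$ and $1-2z=(1-p)+p(1-2c)p$ is a contraction;
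\item in $\ov D$, because it is the iterated weak* limit of $b_scb_t\in D$;
\item in $\ov K$, by Goldstine's theorem, because $z-c=p(c-d)p-(c-d)$ has norm less than $2\delta$.
\end{itemize}
Hence the convex set $\{(c'-d',\,c'-k):c'\in C,\ d'\in D,\ k\in K\}$ has $0$ in its weak closure, and so in its norm closure. This gives $c'\in C$ with
\[
\dist(c',D)<\delta/2,\qquad \|c'-c\|<3\delta .
\]
Repeating the argument with $\delta/2,\delta/4,\dots$ produces a Cauchy sequence in $C$. Its limit $e$ lies in $C\cap D$ and satisfies $\|e-c\|\le6\delta$. Moreover $e=pep\in\ov A\cap B=A$.

Now let $F\subset R_p$ be finite and let $\delta>0$. The tuples
\[
\bigl(c-d,\ (cx-x)_{x\in F},\ (x^*c-x^*)_{x\in F}\bigr)\qquad(c\in C,\ d\in D)
\]
form a convex set, and they tend weakly to $0$ as $c,d\to p$ weak*. So one of them has all its coordinates of norm less than $\delta$. For the corresponding $e$, both $\|ex-x\|$ and $\|x^*e-x^*\|$ are at most $(1+6\|x\|)\delta$ for $x\in F$. Index these elements by $(F,\delta)$. The resulting net is a left cai for $R_p$, so it converges weak* to $p$ by Lemma \ref{support}.
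\end{proof}

Theorem \ref{strong} contains three known results.

\smallskip
(a) If $A$ is any subalgebra, unital or not, then $pAp\subset\ov A$ holds automatically for $p\in\ov A$. So an open projection in $\ov A$ is a weak* limit of elements $a=pap$ of $A$. This is the two-sided form of Hay's theorem, due to Blecher, Hay and Neal \cite[Section 2]{BHN}.

\smallskip
(b) If $A$ is only a closed Jordan subalgebra, then $axb+bxa\in A$ for all $a,x,b\in A$. Letting $a\to p$ and then $b\to p$ gives $pAp\subset\ov A$, so the conclusion of (a) still holds. This is the Jordan form of Hay's theorem, due to Blecher and Neal \cite[Section 4]{BN}.

\smallskip
(c) Let $A$ be a subalgebra with a two-sided contractive approximate identity. The last paragraph of Section 3, applied to the ideal $A$ of $A+\mathbb C1$, shows that this net converges weak* to an open projection $p$. For $x\in A$ we have $px=xp=x$, so both $x$ and $x^*$ lie in $R_p$. Hence $A$ has a two-sided approximate identity with $\|1-2e_t\|\le1$. This is Read's theorem \cite{Read}; a short proof using $M$-ideals is in \cite[Theorem 2.2]{Ble}.

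\end{document}
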